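\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Explicit projections and Calabi--Yau threefolds]
{Calabi--Yau threefolds from explicit projections of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G.~Kapustka's theorem on the Calabi--Yau
threefolds of Picard rank $1$ that arise from projected del Pezzo
surfaces. It covers all ten of his constructions, including the
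primitive contraction of $\FF_1$, and uses no computer algebra. We also
correct the Euler characteristic of the example of degree $24$.
\end{abstract}
\maketitle

\section{Introduction}
We call a complex projective Gorenstein threefold Calabi--Yau if its
canonical bundle is trivial and $h^1(\cO)=h^2(\cO)=0$. Continuing
\cite{KK,K2}, G.~Kapustka \cite{K} produced smooth examples of Picard
rank $1$ in the following way. Project a del Pezzo surface $D$
isomorphically from its anticanonical embedding to a smaller space
$\PP^n$, and take a Calabi--Yau complete intersection $X'$ through it.
Resolve the nodes of $X'$, contract $D$, and smooth the result. The
threefolds of degrees $19$, $20$ and $24$ so obtained were new, while
four others share their invariants with examples of Tonoli \cite{T}.
Our purpose is to give a simpler proof of this result.

Write $D_6$ and $D_7$ for the del Pezzo surfaces of degrees $6$ and $7$,
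$D_8$ for $\PP^1\times\PP^1$, and $\FF_1$ for the plane blown up at a
point.

\begin{thm}\label{main}
Fix a row of Table~\ref{tab}. Let $D\subset\PP^n$ be a general
projection of the anticanonical model, and let $X'$ be a general
complete intersection of the given type containing $D$.
\begin{enumerate}
\item The singularities of $X'$ are $\nu$ nodes, all on $D$.
\item There is a projective small resolution $X\to X'$ of Picard rank
$2$ on which the strict transform of $D$ is isomorphic to $D$. This
surface is the exceptional locus of a primitive contraction $X\to Y$ of
type II.
\item In Nos.~1--9, $Y$ has a smoothing by simply connected Calabi--Yau
threefolds $Y_t$ with $\Pic Y_t=\ZZ G$, $G$ ample, and with the listed
invariants. In No.~10, $Y$ has no smoothing.
\end{enumerate}
\end{thm}

\begin{table}[h]
\caption{}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}\hline
No.&$D$&$n$&type of $X'$&$\nu$&$\chi(Y_t)$&$h^{1,2}(Y_t)$&$G^3$&$c_2\cdot G$&$h^0(G)$\\ \hline\hline
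1&$D_6$&5&$(2,4)$&42&$-96$&49&14&56&7\\
2&$D_6$&5&$(2,4)$&42&$-98$&50&14&56&7\\
3&$D_6$&5&$(3,3)$&36&$-76$&39&15&54&7\\
4&$D_6$&5&$(3,3)$&36&$-78$&40&15&54&7\\
5&$D_7$&5&$(3,3)$&44&$-60$&31&16&52&7\\
6&$D_8$&5&$(3,3)$&52&$-44$&23&17&50&7\\
7&$D_7$&6&$(2,2,3)$&37&$-74$&38&19&58&8\\
8&$D_8$&6&$(2,2,3)$&44&$-60$&31&20&56&8\\
9&$D_8$&7&$(2,2,2,2)$&36&$-60$&31&24&60&9\\
10&$\FF_1$&7&$(2,2,2,2)$&36&--&--&--&--&--\\ \hline
\end{tabular}
\end{table}

This is \cite[Table~1]{K} with one row corrected; we refer throughout to
the arXiv text. For No.~9 that paper lists $42$ nodes, $\chi=-50$ and
$h^{1,2}=26$. The number of nodes is in fact $36$, as its own
Corollary~2.2 says, and this forces $\chi=-60$. The values of $h^{1,2}$
in \cite[Thm.~5.1 (degree 19) and Prop.~5.6]{K} also conflict with the
table of that paper. In those cases the table is right.

The proof in \cite{K} starts from the generators and syzygies of the
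ideal of a general projection. It uses multisecant formulas, liaison,
Gr\"obner basis computations on random examples, and a Lefschetz theorem
for class groups whose hypotheses are checked case by case. The later
study \cite{KK2} of these surfaces in $\PP^5$ also relies on random
examples. We replace all of this by two observations. First, the Picard
rank needs no syzygies: it is $2$ as soon as the hypersurfaces of the
relevant degrees cut out complete linear systems on $D$
(Proposition~\ref{rank}). Second, what remains is an open condition on
the projection, and in each case there is a projection simple enough to
be checked by hand. Apart from textbook results we use only the general
smoothing theorem for type II contractions (Theorem~\ref{smooth}), on
which \cite{K} also rests.

Several ingredients have precedents. Lemma~\ref{bertini} is an easy case
of the Bertini theorems of \cite{DH}. Nodes along a surface are found
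and counted in a similar way in \cite[Thm.~2.1]{K2} and \cite{CR}, and
Proposition~\ref{rank} is in the spirit of the defect formula of
\cite{C}. The monomial model of $D_6\subset\PP^5$ appears in \cite{BP},
where it is studied by computer.

Sections~\ref{s2} and~\ref{s3} reduce the theorem to finding one
suitable projection for each row. Nos.~1--4, 7, 9 and 10 are then treated
in Section~\ref{s4}, and Nos.~5, 6 and 8 in Section~\ref{s5}.

\section{Projections of del Pezzo surfaces}\label{s2}
Let $D$ be one of our four surfaces, $L=-K_D$ and $d=L^2$. The ring
$R=\bigoplus_k H^0(kL)$ is generated by $R_1$. For $k\ge0$ we have
$\dim R_k=1+dk(k+1)/2$ and $H^1(kL)=H^2(kL)=0$. A projection to $\PP^n$
is given by a subspace $W\subset R_1$ of dimension $n+1$. Let $M$ be the
cokernel of $\Sym W\to R$. We call $W$ \emph{$k$-normal} if $M_k=0$.

Suppose that $W$ is $k$-normal for some $k\ge2$. Then $W$ embeds $D$,
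because $kL$ is very ample, and $M_j=H^1(\cI_D(j))$. The vanishings above
show that $\cI_D$ is $(k+1)$-regular. Hence $W$ is $j$-normal for all
$j\geq k$, and $\cI_D(j)$ is globally generated for $j\ge k+1$.

Let $\pi\colon P\to\PP^n$ be the blow-up of $D$, with exceptional divisor
$E$. We write $H$ for the hyperplane class and its pull-backs. A form $F$
of degree $k$ vanishing on $D$ gives a section $\tilde F$ of
$\cO_P(kH-E)$. Put $r=n-3$. Let $F_1,\dots,F_r$ be forms vanishing on
$D$, of degrees $d_i\geq2$ with $\sum d_i=n+1$. We say that
$X'=\{F_1=\dots=F_r=0\}$ is \emph{good} if
\begin{enumerate}
\item[(a)] $W$ is $d_i$-normal for every $i$;
\item[(b)] the $\tilde F_i$ cut out, as schemes, a smooth threefold
$Z\subset P$ and a smooth surface $\tilde D=Z\cap E$.
\end{enumerate}
The subspaces satisfying (a) form an open subset of a Grassmannian, and
over it the tuples $(F_i)$ form a vector bundle. Condition (b) is open on
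this bundle, by properness. So \emph{if one pair $D\subset X'$ of a given
type is good, then the general pair is good}.

Call a linear system of forms vanishing on $D$ \emph{thin} if its base
scheme on $P$ has all tangent spaces of dimension at most $1$. This
holds in particular if the forms generate $\cI_D$, since the base scheme
is then empty.

\begin{lemm}\label{bertini}
Let $F_1,\dots,F_s$, with $0\le s<r$, define a smooth complete
intersection $T\supset D$, and let $F_{s+1},\dots,F_r$ be general members
of a thin system. Then {\rm(b)} holds.
\end{lemm}
\begin{proof}
The sections $\tilde F_1,\dots,\tilde F_s$ cut out the blow-up of $T$
along $D$. Let $V$ be this blow-up or its exceptional divisor. It is
smooth, of dimension at least $r-s+2$. Away from the base scheme we apply
Bertini's theorem on $V$. At a base point, the differentials of the
members of the system on $V$ fill a space of dimension at least $r-s+1$.
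So the $(r-s)$-tuples with dependent differentials at that point have
codimension at least $2$. The base scheme has dimension at most $1$, so
a general tuple has independent differentials at every base point.
\end{proof}

\begin{lemm}\label{local}
Suppose that $\cI_D=(f_1,\dots,f_r,w)$ near a point of $D$, and that the
ideal generated by a linear system contains $f_1,\dots,f_r$, $wg$ and
$wh$, where $df_1,\dots,df_r,dg,dh$ are independent. Then the system is
thin over this point.
\end{lemm}
\begin{proof}
The base scheme lies in the strict transform of the smooth threefold
$\{f_1=\dots=f_r=0\}$, which maps isomorphically to that threefold.
There it lies in the smooth curve $\{g=h=0\}$.
\end{proof}

\section{Contractions and smoothings}\label{s3}
In this section $X'$ is good. We prove the three assertions of
Theorem~\ref{main} for it. Let $N$ be the normal bundle of
$D\subset\PP^n$. A smooth complete intersection of the same type as $X'$
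has $c_2=\gamma H^2$ and Euler characteristic $\chi_0$, where
\[
(\gamma,\chi_0)=(7,-176),\quad(6,-144),\quad(5,-144),\quad(4,-128)
\]
for the types $(2,4)$, $(3,3)$, $(2,2,3)$, $(2,2,2,2)$ respectively.

\begin{prop}\label{nodes}
The singularities of $X'$ are $\nu=(\gamma+2)d-12$ nodes on $D$, and
$Z\to X'$ is a small resolution.
\end{prop}
\begin{proof}
Away from $D$, the threefold $X'$ agrees with $Z$ and is smooth. The
fibres of $\tilde D\to D$ are the projectivized kernels of
$dF\colon N\to\bigoplus\cO_D(d_i)$, a map from rank $r+1$ to rank $r$.
They are nonempty linear spaces, so the smooth surface $\tilde D$ is
connected, hence irreducible. Therefore the fibres are points, except for
finitely many lines.

Where the fibre is a point, $dF$ has rank $r$ and $X'$ is smooth. Where
it is a line, $dF$ has rank $r-1$. There $X'$ is locally a hypersurface
\begin{equation}\label{node}
u\alpha+v\beta=0
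\end{equation}
in a smooth fourfold in which $D=\{u=v=0\}$, with $\alpha,\beta$
vanishing at the point. The surface $\tilde D$ is
$\{\xi\alpha+\eta\beta=0\}\subset D\times\PP^1$. Its smoothness along the
line says that $d\alpha,d\beta$ are independent on $D$. So
$u,v,\alpha,\beta$ are coordinates, \eqref{node} is a node, and $Z$ is
its small resolution by the blow-up of $(u,v)$.

The nodes thus form the degeneracy scheme of $dF$, which is reduced. By
Porteous' formula their number is the degree $2$ part of
\[
\frac{c(N)}{\prod(1+d_iH)}=\frac{1+\gamma H^2}{1+H+c_2(D)},
\]
namely $(\gamma+1)d-c_2(D)$. Finally $c_2(D)=12-d$.
\end{proof}

Thus $Z$ is a smooth Calabi--Yau threefold on which $H$ is nef and big.
By Kawamata--Viehweg vanishing, $H^1(Z,kH)=0$ for $k\ne0$.

\begin{prop}\label{rank}
The Picard rank of $Z$ is $2$.
\end{prop}
\begin{proof}
The classes $H$ and $\tilde D$ have degrees $0$ and $-1$ on an
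exceptional line, so they are independent. It remains to show that
$h^1(\Omega_Z)\le2$.

The Euler sequence gives $H^1(T_{\PP^n}|_D)=0$. Also $H^2(T_D)$ is dual
to $H^0(\Omega_D(-L))\subset H^0(\Omega_D)=0$. Hence $H^1(D,N)=0$.
Since $\cO(E)|_{\tilde D}=K_{\tilde D}$ by adjunction on $Z$, the
relative Euler sequence of $E\to D$ restricts to
\[
0\to\Omega_{E/D}|_{\tilde D}\to\pi^*N^\vee\otimes K_{\tilde D}
\to\cO_{\tilde D}\to0 .
\]
The $H^1$ of the middle term is dual to
$H^1(\tilde D,\pi^*N)=H^1(D,N)=0$. So
$h^1(\Omega_{E/D}|_{\tilde D})\le1$. In the same way the Euler sequence
of $\PP^n$ and $H^1(Z,-H)=0$ give $h^1(\pi^*\Omega_{\PP^n}|_Z)\le1$. The
sequence
\[
0\to\pi^*\Omega_{\PP^n}|_Z\to\Omega_P|_Z\to\Omega_{E/D}|_{\tilde D}\to0
\]
is exact, its first map being a generic isomorphism of vector bundles.
Thus $h^1(\Omega_P|_Z)\le2$.

By (a), the map $H^0(Z,d_iH)\to H^0(\tilde D,d_iH)=R_{d_i}$ is onto.
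Hence $H^1(Z,d_iH-\tilde D)=0$, and dually $H^2(Z,\tilde D-d_iH)=0$. The
conormal sequence
\[
0\to\bigoplus\cO_Z(\tilde D-d_iH)\to\Omega_P|_Z\to\Omega_Z\to0
\]
now gives $h^1(\Omega_Z)\le2$.
\end{proof}

Let $X\to X'$ be the opposite small resolution, which blows up
$(u,\beta)$ at each node \eqref{node}. The strict transform of $D$ is
isomorphic to $D$, and we keep its name. It meets each exceptional curve
$\Gamma$ transversally in one point. So $D$ is ample over $X'$, and $X$
is projective. Since $X$ and $Z$ agree in codimension $1$, the Picard
rank of $X$ is $2$.

Put $G=H+D$. By adjunction $G|_D$ is trivial, and $G$ is positive on
every curve not contained in $D$. Moreover
\begin{equation}\label{inv}
\begin{gathered}
G^3=H^3+3d-3d+d=\deg X'+d,\\
\chi(X,G)=\chi(X,H)+\chi(\cO_D)=n+2.
\end{gathered}
\end{equation}
By the base-point-free theorem, $G$ is the pull-back of an ample line
bundle under a birational contraction $X\to Y$. This contraction maps
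$D$ to a point and is an isomorphism elsewhere. It is primitive because
$X$ has Picard rank $2$. This proves assertion (2).

For (3) we need the following theorem of Gross \cite[Thm.~5.8]{G}, in the
refined form of \cite[Thm.~3.3 and Rem.~3.5]{KK}. It is shown there that
the deformation space of $Y$ is the product of a smooth germ with the
deformation space of the cone over $D$, which was computed in \cite{A}.

\begin{thm}\label{smooth}
Let $X\to Y$ be a primitive contraction of a smooth Calabi--Yau
threefold that contracts a surface $D$ to a point. If $D$ is $D_7$ or
$D_8$, then $Y$ has a Calabi--Yau smoothing $Y_t$ with
$h^{1,2}(Y_t)-h^{1,2}(X)=1$. If $D=D_6$, it has two, for which this
difference is $1$ and $2$. If $D=\FF_1$, it has none.
\end{thm}

Since $H^2(\cO_Y)=0$, the bundle $G$ extends to an ample bundle on $Y_t$
for small $t$. We denote it by $G$ again.

\begin{prop}\label{pic}
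The threefold $Y_t$ is simply connected and $\Pic Y_t=H^2(Y_t,\ZZ)=\ZZ G$.
\end{prop}
\begin{proof}
A general hyperplane section of $X'$ is a smooth complete intersection
surface. By the Lefschetz theorems it is simply connected and its
hyperplane class is primitive, and both properties pass to $X$. As
$H\cdot\Gamma=0$ and $D\cdot\Gamma=1$, the classes $H,D$ form a basis of
$H^2(X,\ZZ)$.

Let $U=X\setminus D$. A meridian of $D$ bounds a disc in
$\Gamma\setminus D$, so $U$ is simply connected. Since $H^1(D,\ZZ)=0$,
the Gysin sequence gives $H^2(U,\ZZ)=H^2(X,\ZZ)/\ZZ D=\ZZ G$. Now $Y_t$
is the union of a deformation retract of $U$ and the Milnor fibre, which
is a Stein domain of complex dimension $3$. Up to homotopy, $Y_t$ is
therefore obtained from $U$ by attaching cells of dimension at least $3$.
So $Y_t$ is simply connected and $H^2(Y_t,\ZZ)$ injects into
$H^2(U,\ZZ)$, with $G$ mapping to the generator.
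\end{proof}

We have $\chi(X)=\chi_0+2\nu$. So Theorem~\ref{smooth} gives
$\chi(Y_t)=\chi_0+2\nu-4$, or $\chi_0+2\nu-6$ for the second smoothing
when $D=D_6$. By \eqref{inv}, Kodaira vanishing and Riemann--Roch, on
$Y_t$ we have $G^3=\deg X'+d$, $h^0(G)=n+2$ and
$c_2\cdot G=12(n+2)-2G^3$. These are the entries of Table~\ref{tab}.
It remains to find one good pair $D\subset X'$ for each row.

\begin{rem}
As stated for degree $15$ in \cite[Thm.~3.4]{K}, the system $|2G|$ already
embeds $Y$. Let $\tau$ be an equation of $D\subset X$. Since
$H^1(X,H)=0$, some $\sigma\in H^0(G)$ has no zero on $D$. The sections
$\sigma$ and $\tau W$ separate $D$ from $U$, and they embed $U$ because
$\sigma/\tau$ is a coordinate on each $\Gamma\setminus D$. The same then
holds for $|2G|$. By the theorem on formal functions, the local ring of
$Y$ at its singular point has associated graded ring $R$. So its
cotangent space is $R_1$, and $H^0(X,2G-D)\to R_1$ is onto because
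$H^1(X,2H)=0$.
\end{rem}

\section{Degree $14$, $15$, $19$ and $24$ Calabi--Yau threefolds}\label{s4}
Here we project from a point. Our four surfaces are toric, and $R_1$ has
a basis of monomials indexed by the lattice points of a polygon with
interior point $(1,1)$. For $D_6$ the boundary points form the hexagon
\[
(1,0),\ (2,0),\ (2,1),\ (1,2),\ (0,2),\ (0,1).
\]
For $D_7$ add $(0,0)$. For $D_8$ add $(0,0)$ and $(2,2)$. For $\FF_1$ add
$(0,0)$ and $(3,0)$. Let $W$ be spanned by the boundary monomials
$z_{ij}$. For every lattice point $v$ of the polygon, $v+(1,1)$ is a sum
of two points of the hexagon. Hence $W$ is $2$-normal. In particular (a)
holds, and the cubics, as well as the quartics, through $D$ form a thin
system.

\begin{prop}
Good pairs exist in Nos.~1--4 and 7.
\end{prop}
\begin{proof}
By Lemma~\ref{bertini} we need only a smooth $T$. In Nos.~3 and 4 take
$T=\PP^5$. In Nos.~1 and 2 take the quadric
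$z_{10}z_{12}+z_{01}z_{21}=2z_{20}z_{02}$.

For No.~7, recall that a pencil of quadrics whose discriminant has simple
roots has a smooth base locus of codimension $2$ \cite[Prop.~2.1]{R}.
The surface $D_7$ lies on the quadrics
\begin{multline*}
a\,z_{10}z_{12}+a'z_{01}z_{21}-(a+a')z_{20}z_{02}
+b(z_{00}z_{02}-z_{01}^2)+b'(z_{00}z_{20}-z_{10}^2)\\
+c(z_{00}z_{12}-z_{10}z_{02})+c'(z_{00}z_{21}-z_{01}z_{20}).
\end{multline*}
The variables $z_{12},z_{21}$ occur linearly. So, up to a constant, the
discriminant is $(aa')^2$ times that of the ternary form obtained by
setting $z_{10}=-cz_{00}/a$ and $z_{01}=-c'z_{00}/a'$. This gives
\[
(a+a')\,(a^2b-a'c^2)\,({a'}^2b'-a{c'}^2),
\]
which is squarefree. A general pencil therefore defines a smooth $T$.
\end{proof}

\begin{prop}
Good pairs exist in Nos.~9 and 10.
\end{prop}
\begin{proof}
We show that the quadrics through $D$ form a thin system. Let $J$ be the
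ideal they generate. A boundary point that is not a vertex is the
midpoint of its two neighbours, one of which is a vertex. So at each zero
of $J$ some vertex coordinate is nonzero.

In the chart $z_{00}=1$, each coordinate other than $z_{10},z_{01}$ is,
modulo $J$, a product of two coordinates $z_{ij}$ with smaller $i+j$.
Hence $J=\cI_D$ there. By the symmetries of the polygons, only the chart
$z_{02}=1$ for $\FF_1$ remains.

In this chart put $s=z_{12}$, $u=z_{01}$, $w=z_{21}-s^2u$, and
$f_i=z_{i0}-s^iu^2$ for $0\le i\le3$. These are coordinates, and
$\cI_D=(f_0,\dots,f_3,w)$. The relations $z_{00}z_{02}=z_{01}^2$ and
$z_{i+1,0}z_{02}=z_{i0}z_{12}$ give $f_i\in J$. Then
$z_{01}z_{21}=z_{20}z_{02}$ gives $wu\in J$, and $z_{21}^2=z_{30}z_{12}$
gives $w^2\in J$. So $J$ has no zero off $D$, and on $D$ we apply
Lemma~\ref{local} with $g=u$, $h=w$.
\end{proof}

\section{Higher codimension projections}\label{s5}

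\begin{prop}
A good pair exists in No.~8.
\end{prop}
\begin{proof}
Write $D_8=\{\sum y_i^2=0\}\subset\PP^3$, so that $L=\cO(2)$. Choose
distinct numbers $a_0,\dots,a_3$. Let $W$ be spanned by the six products
$y_{ij}=y_iy_j$, $i\ne j$, and by $z=\sum a_iy_i^2$. The only quartic
monomials that are not products of two $y_{ij}$ are $y_i^4$ and
$y_i^3y_j$. We get $y_i^4$ from the equation of $D_8$. We get $y_i^3y_j$
and $y_iy_j^3$ by multiplying that equation and $z$ by $y_{ij}$, since
$a_i\ne a_j$. Thus $W$ is $2$-normal, and again we need only a smooth $T$.

By Lagrange's identity, $D_8$ lies on the net of quadrics
\[
\mu\Bigl(z^2+\sum_{i<j}(a_i-a_j)^2y_{ij}^2\Bigr)
+2\lambda_1y_{01}y_{23}+2\lambda_2y_{02}y_{13}+2\lambda_3y_{03}y_{12},
\qquad\sum\lambda_k=0 .
\]
Its discriminant is $\mu\prod_k(\kappa_k^2\mu^2-\lambda_k^2)$, where
$\kappa_1=(a_0-a_1)(a_2-a_3)\neq0$, and similarly for $\kappa_2,\kappa_3$.
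This defines seven distinct lines, so a general pencil gives a smooth $T$.
\end{proof}

Nos.~5 and 6 have a common model. On $\PP^2\times\PP^2$, with coordinates
$(a_1:a_2:a_3)$ and $(b_1:b_2:b_3)$, put
\[
q=a_1^2+a_2^2+\varepsilon a_3^2+\sum_{i<j}p_{ij}a_ia_j,\qquad
q'=b_1^2+b_2^2+\varepsilon b_3^2+\sum_{i<j}p'_{ij}b_ib_j,
\]
with general constants $p_{ij}=p_{ji}$ and $p'_{ij}=p'_{ji}$. Write
$m_i=a_ib_i$, and $x_{ij}=a_ib_j$ for $i\ne j$. For $\varepsilon=1$, the
product of conics $\{q=q'=0\}$ is $D_8$, and the $x_{ij}$ and $m_i$ form
a basis of $R_1$. For $\varepsilon=0$, we blow up its point
$((0:0:1),(0:0:1))$ to get $D_7$, and omit $m_3$ from the basis. In both
cases let $W$ be spanned by the six $x_{ij}$.

From now on $\{i,j,k\}=\{1,2,3\}$. We have
\begin{equation}\label{rel}
\begin{gathered}
m_im_j=x_{ij}x_{ji},\qquad m_ix_{jk}=x_{ji}x_{ik},\\
g_i:=qb_i^2-q'a_i^2=m_iA_i+B_i,
\end{gathered}
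\end{equation}
where $A_i=p_{ij}x_{ji}+p_{ik}x_{ki}-p'_{ij}x_{ij}-p'_{ik}x_{ik}$ and
$B_i$ is a quadric in the $x$'s. For $\varepsilon=1$,
\[
B_i=x_{ji}^2+x_{ki}^2-x_{ij}^2-x_{ik}^2
+p_{jk}x_{ji}x_{ki}-p'_{jk}x_{ij}x_{ik}.
\]

\begin{lemm}\label{rao}
In both cases $W$ is $3$-normal. For $D_7$ we have $\dim M_2=1$, and the
multiplication maps $m_1,m_2\colon W\to M_2$ are linearly independent.
\end{lemm}
\begin{proof}
The relations $m_im_j=x_{ij}x_{ji}$ and $qb_i^2=0$ give $R_2=WR_1$. So
the $m_i$ generate the module $M$. By \eqref{rel}, the class of $m_i$ is
killed by $x_{jk}$, $x_{kj}$ and $A_i$. In particular $M_2$ is spanned by
the elements $m_ix_{ij}$ and $m_ix_{ji}$. Expanding $qb_1b_2$ and
$q'a_1a_2$, we find that in $M$
\[
m_1x_{12}=-m_2x_{21},\qquad m_1x_{21}=-m_2x_{12}.
\]
These two elements are therefore killed by
$x_{23},x_{32},x_{13},x_{31},A_1,A_2$. These six forms span $W$, because
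$p_{12}\ne\pm p'_{12}$. For $D_8$, symmetry in the indices now gives
$M_3=0$.

For $D_7$, expanding $qb_ib_3$ and $q'a_ia_3$ gives
$m_ix_{i3}=m_ix_{3i}=0$ in $M$ for $i=1,2$. So again $M_3=0$. Moreover
$M_2=m_1W=m_2W$ is spanned by $m_1x_{12}$ and $m_1x_{21}$, which satisfy
the relation $m_1A_1=0$. As $\dim M_2\ge22-21$, this dimension is $1$.
The two multiplication maps are nonzero and their kernels together span
$W$, so they are independent.
\end{proof}

By Lemmas~\ref{bertini} and~\ref{rao}, the next two propositions give good
pairs in Nos.~5 and 6.

\begin{prop}
The cubics through $D_7\subset\PP^5$ form a thin system.
\end{prop}
\begin{proof}
Let $J\subset\cI_D$ be the ideal sheaf they generate. Beilinson's
spectral sequence \cite{B} has terms
$E_1^{-s,t}=H^t(\cI_D(3-s))\otimes\Omega^s(s)$ and converges to $\cI_D(3)$
in total degree $0$. We have $H^1(\cI_D(3))=0$, and $H^t(\cI_D(3-t))=0$
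for $t\ge2$. So $(\cI_D/J)(3)=E_\infty^{-1,1}$ is a quotient of the
cokernel of the Koszul map
\[
M_1\otimes\Omega^2(2)\longrightarrow M_2\otimes\Omega^1(1).
\]
By Lemma~\ref{rao} this map consists of the contractions with two
independent vectors $e_1,e_2\in W^\vee=H^0(T_{\PP^5}(-1))$. They span a
line $\ell\subset\PP^5$.

Near any point, one of these sections, say $e_1$, does not vanish.
Contraction with $e_1$ then has image $e_1^\perp\subset\Omega^1(1)$ and
cokernel $\cO$. The image in $\cO$ of contraction with $e_2$ is the ideal
of the zero scheme of $e_1\wedge e_2$, which is $\ell$. So $\cI_D/J$ is
locally a quotient of $\cO_\ell$. The base scheme on $P$ is contained in
$\operatorname{Proj}\Sym(\cI_D/J)$, and hence embeds in $\ell$.
\end{proof}

\begin{prop}
The cubics through $D_8\subset\PP^5$ form a thin system.
\end{prop}
\begin{proof}
We use the seven cubics
\[
\Theta=x_{12}x_{23}x_{31}-x_{21}x_{32}x_{13},\qquad
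F_{jk}=x_{ji}x_{ik}A_i+x_{jk}B_i .
\]
The first is the classical Perazzo cubic. They pull back to $0$ and
$x_{jk}g_i$ on $\PP^2\times\PP^2$, so they vanish on $D$. Let
$x\in\PP^5$ be a common zero. Call the pair $\{j,k\}$ \emph{null} if
$x_{jk}=x_{kj}=0$ at $x$. Up to symmetry there are three cases.

\smallskip
\emph{No pair is null.} On this open part of $\{\Theta=0\}$, the formulas
$m_i=x_{ji}x_{ik}/x_{jk}=x_{ki}x_{ij}/x_{kj}$ are regular and invert the
projection. So this part is isomorphic to an open subset of
$\PP^2\times\PP^2$. On it $\cI_D=(q,q')$, and the $F_{jk}$ generate
$(g_1,g_2,g_3)$. The base scheme on the blow-up is therefore given by
\[
\lambda q=\mu q',\qquad \mu b_i^2=\lambda a_i^2\quad(i=1,2,3),
\qquad(\lambda:\mu)\in\PP^1 .
\]
These equations force $\lambda\mu\ne0$. If $a_i=b_i=0$ then $\{i,j\}$ is
null, so all $a_i,b_i$ are nonzero. Normalizing $a_3=b_3=1$, we get
\[
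\lambda=\mu,\qquad b_i=\pm a_i,\qquad
\sum_{i<j}(p_{ij}\pm p'_{ij})a_ia_j=0 .
\]
So the base scheme is locally a smooth conic.

\smallskip
\emph{Only $\{2,3\}$ is null.} On $\{x_{23}=x_{32}=0\}$ near $x$, the
cubics $F_{13},F_{31},F_{12},F_{21}$ generate the ideal of
$B_2=x_{12}^2-x_{21}^2$ and $B_3=x_{13}^2-x_{31}^2$. So the four remaining
coordinates are nonzero at $x$, and this ideal locally defines a line
$x_{21}=\pm x_{12}$, $x_{31}=\pm x_{13}$. On this line
$F_{23}=x_{21}x_{13}A_1$ defines a reduced point. Since $x_{21}x_{13}$ is
a unit, $x_{32}\in(\Theta,x_{23})$. Thus the zero scheme of the seven
cubics meets the hyperplane $x_{23}=0$ in a reduced point near $x$. Its
tangent space at $x$ has dimension at most $1$, and in particular
$x\notin D$.

\smallskip
\emph{Both $\{1,3\}$ and $\{2,3\}$ are null.} Then $x$ lies on the line
$\ell$ with coordinates $u=x_{12}$, $v=x_{21}$. On $\ell$ we have
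$A_1=p_{12}v-p'_{12}u$ and $A_2=p_{12}u-p'_{12}v$. Put $\delta=u^2-v^2$.
Modulo $\cI_\ell^2$,
\begin{align*}
F_{23}&\equiv vA_1x_{13}-\delta x_{23},&
F_{32}&\equiv uA_1x_{31}-\delta x_{32},\\
F_{13}&\equiv \delta x_{13}+uA_2x_{23},&
F_{31}&\equiv \delta x_{31}+vA_2x_{32}.
\end{align*}
Each of these two systems has determinant $\Delta=uvA_1A_2+\delta^2$, a
nonzero quartic on $\ell$. Where $\Delta\ne0$, the four cubics locally cut
out $\ell$. Then $x\notin D$ and we are done.

The four points $a_3=b_3=0$ of $D$ lie on $\ell$. So they are the zeros
of $\Delta$, and these zeros are simple. Let $x$ be one of them. Then
$\delta(x)\ne0$, since $\Delta(1,\pm1)=(p_{12}\mp p'_{12})^2$. Thus
$\{F_{23}=F_{32}=0\}$ is a smooth threefold near $x$, and $x_{13},x_{31}$
are coordinates on it transverse to $\ell$. On this threefold
\[
F_{13}\equiv(\Delta/\delta)\,x_{13},\qquad
F_{31}\equiv(\Delta/\delta)\,x_{31}\pmod{\cI_\ell^2}.
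\]
Let $w$ be a local equation of $D$ in the threefold, and write
$F_{13}=wg$, $F_{31}=wh$. The function $w|_\ell$ vanishes at $x$ but not
identically, and $\Delta$ has a simple zero at $x$. Hence $g,h\in\cI_\ell$,
and modulo $\cI_\ell^2$ they are unit multiples of $x_{13}$ and $x_{31}$.
Lemma~\ref{local} applies.
\end{proof}

Every row of Table~\ref{tab} now has a good pair. By
Sections~\ref{s2} and~\ref{s3}, this proves Theorem~\ref{main}.

\end{document}
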